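\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\ha}{\hat\alpha}
\newcommand{\he}{\hat e}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tha}{\theta}
\newcommand{\ot}{\otimes}
\newcommand{\Cp}{\mathbb C^\times}
\newcommand{\A}{\mathcal A}
\newcommand{\Mer}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\RR}{\mathcal R}
\newcommand{\lx}{\langle}
\newcommand{\rx}{\rangle}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Elliptic $6j$-symbols and normal ordering]
{Generalized elliptic $6j$-symbols and normal ordering
in Felder's quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

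\begin{abstract}
Rosengren expressed the generalized $6j$-symbols of Felder's elliptic
quantum group as sums of products of two elliptic weight functions. We give
a short proof of this formula. The symbols are the coefficients that arise
when a product of generators is reordered, and we compute them from one
quadratic commutation relation, used first forwards and then backwards.
\end{abstract}

\maketitle

\section{Introduction}

Elliptic $6j$-symbols were found by Date et al.\ \cite{d}, as Boltzmann
weights for fused versions of Baxter's eight-vertex-solid-on-solid model
\cite{b}. Frenkel and Turaev \cite{ft} recognized them as
\emph{elliptic hypergeometric series}. The algebra behind the model is
\emph{Felder's quantum group} \cite{f}, which we view as an
$\mathfrak h$-bialgebroid in the sense of Etingof and Varchenko \cite{ev}.
Koelink and van Norden \cite{kn} recovered the symbols by evaluating its
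\emph{cobraiding} on matrix elements of irreducible corepresentations.

Rosengren \cite{R} replaced the irreducible corepresentations by tensor
products of two-dimensional ones, with free spectral parameters
$w_1,\dots,w_M$ and $z_1,\dots,z_N$. This leads to
\emph{generalized $6j$-symbols} $\RR_{SU}^{TV}$, where $S$ and $T$ are subsets
of the first set of parameters, and $U$ and $V$ of the second. The main
formula of that paper, \cite[Thm.~6.2]{R}, writes $\RR_{SU}^{TV}$ as a sum of
products of two elliptic weight functions of Tarasov and Varchenko
\cite{tv}. When the $w_j$ form a geometric progression, the sum becomes an
elliptic hypergeometric series on the root system $A_n$.

The only proof of this formula that we know of is the original one. It
relies on the unitarity of the cobraiding, the antipode and crossing
symmetry, further symmetries of the algebra, a system of dual bases, an
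identity between partition functions on rectangular and square lattices,
and a separate evaluation of the domain wall partition function.

In this note we prove the full formula without any of these tools. We work
with two of the generators, $\al$ and $\ga$. Once the relevant monomials are
known to be linearly independent, one of the cobraiding axioms shows that
$\RR_{SU}^{TV}$ is the coefficient of the last of the monomials
$$\ga(U^c)\,\underline{\al(U)\ga(S^c)}\,\al(S),\qquad
\ga(X)\,\underline{\ga(Y^c)\al(X^c)}\,\al(Y),\qquad
\ga(T^c)\al(T)\ga(V^c)\al(V)$$
in the expansion of the first. We pass from each type of monomial to the
next by reordering the underlined part, one letter at a time. If the letters
are moved in an order adapted to the coefficient being sought, the
contributions to that coefficient are labelled by permutations, and they are
exactly the terms in the definition of a weight function. No sum has to be
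evaluated. From the literature we take only the existence of the quantum
group and its cobraiding, which is needed to define the symbols.

Several of the ideas are borrowed. Choosing the order of commuting factors
so as to isolate a coefficient is the classical device of the algebraic
Bethe ansatz \cite{tf}, and Lemma \ref{abl} is a standard result of that
theory; see Felder and Varchenko \cite[\S 3]{fv} for the elliptic case.
The basis in Lemma \ref{bl} and the identity in Proposition \ref{fp} appear,
with other proofs, in \cite[Cor.~4.4 and Lemma~5.6]{R}, and the sum in
\cite{R} runs over the same intermediate monomials as ours. For related
multiple commutation relations, see \cite{gms,ks,sl}. Equation \eqref{step}
is of the same type as the formulas for the monodromy matrix in the
$F$-basis \cite{ab,ms}. The description of $R$-matrices as transition
matrices between two product bases is familiar from the theory of weight
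functions \cite{frv,tv}, and one-variable $6j$-symbols are computed by
composing two simple expansions in \cite{re}. What we add is the observation
that the Bethe ansatz relation, solved for its leading term, also undoes
the normal ordering (Proposition \ref{bp}). This makes dual bases unnecessary.

The paper is arranged in the following way. Definitions are recalled in
\S \ref{qs}, and the bases that we need are constructed in \S \ref{cs}.
The two reorderings are carried out in \S \ref{ws}. In \S \ref{ss}, we state
Rosengren's formula as Theorem \ref{mt} and obtain it by composing them.

\section{Felder's quantum group}\label{qs}

\subsection{Generators and relations}

Our conventions agree with those of \cite{R}. For $|p|<1$, let
$$\tha(x)=\prod_{j\geq 0}(1-p^jx)(1-p^{j+1}/x),\qquad
(x)_n=\prod_{j=0}^{n-1}\tha(q^jx),$$
and $\tha(x,y)=\tha(x)\tha(y)$. Here, $q\in\Cp$ has a fixed logarithm and
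satisfies $\tha(q)\neq 0$. The last condition only excludes a diagonal
$R$-matrix. It is tacit in \cite{R}, where the cobraiding is evaluated at
equal spectral parameters.

We identify the signs $\pm$ with $\pm1$. The non-zero entries of the
$R$-matrix $R(\la,z)$ are $R^{++}_{++}=R^{--}_{--}=1$ and
\begin{align*}
R^{+-}_{+-}&=\frac{\tha(z,q^{\la+2})}{\tha(qz,q^{\la+1})},&
R^{-+}_{+-}&=\frac{\tha(q,q^{-\la-1}z)}{\tha(qz,q^{-\la-1})},\\
R^{+-}_{-+}&=\frac{\tha(q,q^{\la+1}z)}{\tha(qz,q^{\la+1})},&
R^{-+}_{-+}&=\frac{\tha(z,q^{-\la})}{\tha(qz,q^{-\la-1})}.
\end{align*}
In particular,
\begin{equation}\label{flip}
R_{ac}^{bd}(\la,1)=\delta_{ad}\delta_{bc}.
\end{equation}

Let $\Mer$ be the field of meromorphic functions on $\mathbb C$, and let
$(\tau_kf)(\la)=f(\la+k)$. The algebra $\A$ is generated by two commuting
copies of $\Mer$, written $f(\la)$ and $f(\mu)$, and by elements $L_{ab}(z)$,
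$a,b\in\{\pm\}$, $z\in\Cp$. The relations are
\begin{gather}
\label{sh} f(\la)L_{ab}(z)=L_{ab}(z)f(\la+a),\qquad
f(\mu)L_{ab}(z)=L_{ab}(z)f(\mu+b),\\
\label{rll}\sum_{i,j}R_{ac}^{ij}(\la,x/y)L_{ib}(x)L_{jd}(y)
=\sum_{i,j}R_{ij}^{bd}(\mu,x/y)L_{cj}(y)L_{ai}(x),
\end{gather}
with $R$ replaced by its residue if $x/y$ is a pole. The algebra is
bigraded, with $L_{ab}(z)\in\A_{ab}$ and $f(\la),f(\mu)\in\A_{00}$.
The coproduct and counit are the algebra homomorphisms given by
\begin{gather*}
\De(L_{ab}(z))=\sum_cL_{ac}(z)\ot L_{cb}(z),\quad
\De(f(\la))=f(\la)\ot1,\quad \De(f(\mu))=1\ot f(\mu),\\
\ep(L_{ab}(z))=\delta_{ab}\tau_{-a},\qquad \ep(f(\la))=\ep(f(\mu))=f.
\end{gather*}
The target of $\De$ is $\bigoplus_{i,j,k}\A_{ij}\ot\A_{jk}$ modulo
$f(\mu)u\ot v=u\ot f(\la)v$. We write $\De(v)=\sum_{(v)}v'\ot v''$ with
homogeneous factors, and put $\omega(v')=j$ if $v'\in\A_{ij}$.

In \cite{R}, inverse determinants are adjoined to $\A$ to obtain an antipode.
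They do not enter the definition of the $6j$-symbols, and our arguments
apply equally with or without them.

\subsection{The cobraiding}

The cobraiding is a $\mathbb C$-bilinear form on $\A$ whose values are
difference operators on $\Mer$; see \cite[Def.~3.16]{rd} for the notion and
\cite[Remark~3.4]{kn} for its existence. For $u\in\A_{ij}$ and $v\in\A_{kl}$,
\begin{equation}\label{gr}
\lx u,v\rx\in\Mer\,\tau_{-j-l},\qquad
\lx u,v\rx=0\quad\text{unless}\quad i+k=j+l.
\end{equation}
The other defining properties are
\begin{gather}
\label{gen}\lx L_{ab}(x),L_{cd}(y)\rx=R_{ac}^{bd}(\la,x/y)\,\tau_{-a-c},\qquad
\lx u,1\rx=\lx 1,u\rx=\ep(u),\\
\label{mom}\begin{gathered}
\lx f(\mu)u,v\rx=\lx u,f(\la)v\rx=f\circ\lx u,v\rx,\\
\lx uf(\la),v\rx=\lx u,vf(\mu)\rx=\lx u,v\rx\circ f,
\end{gathered}\\
\label{pr}\begin{gathered}
\lx u_1u_2,v\rx=\sum_{(v)}\lx u_1,v'\rx\,\tau_{\omega(v')}\lx u_2,v''\rx,\\
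\lx u,v_1v_2\rx=\sum_{(u)}\lx u'',v_1\rx\,\tau_{\omega(u')}\lx u',v_2\rx,
\end{gathered}\\
\label{cba}\sum_{(u)(v)}\big(\lx u',v'\rx1\big)(\la)\,u''v''
=\sum_{(u)(v)}\big(\lx u'',v''\rx1\big)(\mu)\,v'u'.
\end{gather}
By \eqref{gr} and \eqref{mom}, neither side of \eqref{cba} depends on how the
coproducts are written.

Since $R$ has poles, one constructs the form from $\tha(qz)R(\la,z)$ and then
divides by $\prod\tha(qx/y)$, where $x$ and $y$ run through the spectral
parameters of the two arguments. We call a finite set $Z\subset\Cp$
\emph{generic} if $\tha(x/y,qx/y)\neq0$ for all distinct $x,y\in Z$. As
$\tha(q)\neq 0$, any two elements with spectral parameters in a common
generic set can be paired.

\subsection{The basic commutation relation}

Let $\al(x)=L_{++}(x)$ and $\ga(x)=L_{-+}(x)$. When $b=d=+$, \eqref{rll} reads
\begin{equation}\label{ex}
L_{c+}(y)L_{a+}(x)=\sum_{i,j}R_{ac}^{ij}(\la,x/y)L_{i+}(x)L_{j+}(y).
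\end{equation}
Taking $a=c$, we see that the $\al$'s commute among themselves, as do the
$\ga$'s. The remaining relation is simplest in terms of the commuting elements
$$\ha(x)=\frac1{\tha(q^{\la+1})}\,\al(x)$$
and the functions
$$h(x,y)=\frac{\tha(qx/y)}{\tha(x/y)},\qquad
k_\la(x,y)=\frac{\tha(q,q^\la x/y)}{\tha(x/y,q^\la)}.$$
From $\tha(x)=-x\tha(1/x)$ we get
\begin{equation}\label{odd}k_{-\la}(x,y)=-k_\la(y,x),\end{equation}
and from \eqref{sh},
\begin{equation}\label{shift}
\ha(x)f(\la)=f(\la-1)\ha(x),\qquad \ga(x)f(\la)=f(\la+1)\ga(x).
\end{equation}
Multiplying the case $(a,c)=(+,-)$ of \eqref{ex} from the left by
$h(x,y)/\tha(q^{\la+2})$ gives
$h(x,y)\ga(y)\ha(x)=\ha(x)\ga(y)+k_{-\la-1}(x,y)\ga(x)\ha(y)$, that is,
\begin{equation}\label{basic}
\ha(x)\ga(y)=h(x,y)\,\ga(y)\ha(x)+k_{\la+1}(y,x)\,\ga(x)\ha(y).
\end{equation}
Thus, two letters that pass each other either \emph{keep} or \emph{swap}
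their arguments.

A set as an argument of $\al$, $\ha$, $\ga$ or $h$ stands for the product
over its elements. For instance,
$$\ga(B)=\prod_{y\in B}\ga(y),\qquad
h(B,C)=\prod_{x\in B,\,y\in C}\frac{\tha(qx/y)}{\tha(x/y)}.$$
We omit the braces around one-element sets. From now on, $W$ and $Z$ denote
disjoint sets whose union is generic.

\section{Bases of embedded corepresentations}\label{cs}

By a \emph{word} on $Z$ we mean a product, in any order, of one letter
$\al(x)$ or $\ga(x)$ for each $x\in Z$. Let $\V(Z)$ be the span of these words
over $\Mer$, acting through left multiplication by $f(\la)$. For any fixed
enumeration $Z=\{z_1,\dots,z_n\}$, \eqref{ex} shows that $\V(Z)$ is spanned by
the words
$$E_a=L_{a_1+}(z_1)\dotsm L_{a_n+}(z_n),\qquad a\in\{\pm\}^n.$$
It is a corepresentation, since
\begin{equation}\label{cor}
\De(E_a)=\sum_{b\in\{\pm\}^n}L_{a_1b_1}(z_1)\dotsm L_{a_nb_n}(z_n)\ot E_b.
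\end{equation}

In general, a cobraiding yields intertwiners between tensor products
\cite[Prop.~3.18]{rd}. For the spaces $\V(Z)$, the intertwiner just rewrites
a product in the opposite order.

\begin{lemma}\label{il}
If $u\in\V(W)$ and $v\in\V(Z)$, then
$$vu=\sum_{(u)(v)}\big(\lx u',v'\rx1\big)(\la)\,u''v''.$$
\end{lemma}

\begin{proof}
By \eqref{cor}, $\De(u)$ is $u\ot\al(W)$ plus terms whose second factor is a
word containing a letter $\ga$, and similarly for $v$. By \eqref{gr}, two words
pair to zero if either contains a letter $\ga$. Hence, the right-hand side of
\eqref{cba} equals $\big(\lx\al(W),\al(Z)\rx1\big)(\mu)\,vu$. For the same
reason, the sums \eqref{pr} have only one term when all entries are products
of $\al$'s. Starting from \eqref{gen}, induction then gives
$\lx\al(W),\al(Z)\rx=\tau_{-|W|-|Z|}$, which maps $1$ to $1$.
\end{proof}

For $U\subseteq Z$, define the \emph{normally ordered} monomials
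$$e_U(Z)=\ga(Z\sm U)\al(U),\qquad \he_U(Z)=\ga(Z\sm U)\ha(U).$$
By \eqref{shift},
\begin{equation}\label{norm}
\begin{split}
e_U(Z)&=(q^{\la+2+|Z|-2|U|})_{|U|}\,\he_U(Z),\\
\he_U(Z)f(\la)&=f(\la+|Z|-2|U|)\,\he_U(Z).
\end{split}
\end{equation}

\begin{lemma}\label{bl}
The elements $e_U(Z)$, $U\subseteq Z$, form a basis for $\V(Z)$. The elements
$e_T(W)e_V(Z)$, $T\subseteq W$, $V\subseteq Z$, form a basis for $\V(W\cup Z)$.
The same is true with $e$ replaced by $\he$.
\end{lemma}

\begin{proof}
Any word can be normally ordered by means of \eqref{basic}, so the first
family is spanning. So is the second, as we may enumerate $W\cup Z$ beginning
with $W$. Counting dimensions, it remains to prove that the $2^n$ words $E_a$
are linearly independent, for any generic set $Z$.

For $x\in Z$ and $b\in\{\pm\}$, define a $\mathbb C$-linear operator on $\V(Z)$ by
$$P_b^x(v)=\sum_{(v)}\big(\tau_b\lx L_{+b}(x),v'\rx1\big)(\la)\,v''.$$
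It is well defined since, by \eqref{sh}, \eqref{gr} and \eqref{mom}, replacing
$v'$ by $f(\mu)v'$ multiplies the coefficient by $f(\la)$.
Now let $v\in\V(Z\sm x)$. By \eqref{pr}, \eqref{gen} and \eqref{flip},
$$\lx L_{+b}(x),L_{cd}(x)v'\rx
=\sum_a\lx L_{ab}(x),L_{cd}(x)\rx\,\tau_a\lx L_{+a}(x),v'\rx
=\delta_{bc}\,\tau_{-b}\lx L_{+d}(x),v'\rx.$$
Together with the case $u=\al(x)$ of Lemma \ref{il}, this gives
\begin{align*}
P_b^x\big(f(\la)L_{c+}(x)v\big)
&=\delta_{bc}f(\la+b)\sum_d\sum_{(v)}
\big(\lx L_{+d}(x),v'\rx1\big)(\la)\,L_{d+}(x)v''\\
&=\delta_{bc}f(\la+b)\,v\,\al(x).
\end{align*}
Consequently, $P_{b_n}^{z_n}\dotsm P_{b_1}^{z_1}$ maps a relation
$\sum_af_a(\la)E_a=0$ to $f_b(\la+b_1+\dots+b_n)\al(Z)=0$. Applying the
counit, we conclude that $f_b=0$.
\end{proof}

\section{Commutation relations and weight functions}\label{ws}

For $w,z\in(\Cp)^n$, the elliptic weight function of \cite{tv} is, in the
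normalization of \cite{R},
$$\Phi(w;z;a)=\sum_{\sigma\in S_n}\prod_{1\leq i<j\leq n}
\frac{h(z_{\sigma(i)},z_{\sigma(j)})}{h(w_i,z_{\sigma(j)})}
\prod_{j=1}^n\frac{\tha(aq^{-j}w_j/z_{\sigma(j)})}{\tha(qw_j/z_{\sigma(j)})}.$$
We will meet it in the form
\begin{equation}\label{K}
K_\la(w;z)=\sum_{\sigma\in S_n}\prod_{1\leq i<j\leq n}
h(z_{\sigma(i)},z_{\sigma(j)})\,h(w_j,z_{\sigma(i)})
\prod_{j=1}^nk_{\la-j}(w_j,z_{\sigma(j)}).
\end{equation}
Comparing the two sums term by term gives
\begin{equation}\label{KP}
K_\la(w;z)=\frac{\tha(q)^n\prod_{i,j=1}^nh(w_i,z_j)}{(q^{\la-n})_n}\,
\Phi(w;z;q^\la).
\end{equation}
For $n=0$, both functions equal $1$. When their arguments are sets, these may
be enumerated in any way. The proofs below work for every enumeration, so the
symmetry in $w$ is a by-product and not an assumption.

We first move a single letter through a block.

\begin{lemma}\label{abl}
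If $x\notin B$ and $B\cup x$ is generic, then
\begin{subequations}
\begin{align}
\label{aba}\ha(x)\ga(B)&=h(x,B)\,\ga(B)\ha(x)\\
\notag&\quad+\sum_{y\in B}k_{\la+1}(y,x)\,h(y,B\sm y)\,\ga(x)\ga(B\sm y)\ha(y),\\
\label{abb}\ha(B)\ga(x)&=h(B,x)\,\ga(x)\ha(B)\\
\notag&\quad+\sum_{y\in B}k_{\la+2-|B|}(x,y)\,h(B\sm y,y)\,
\ga(y)\ha(B\sm y)\ha(x).
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Move the single letter using \eqref{basic}. An argument that it has left
behind is never picked up again. Thus, it arrives with argument $x$ only if
it never swaps, which gives the first terms. By Lemma \ref{bl}, each of the
other coefficients may be computed with the block in any order. Given
$y\in B$, we arrange that $y$ is met first. To arrive with argument $y$, the
letter must then swap at the first step and at no later one. This gives the
term indexed by $y$. In \eqref{abb}, the swap occurs to the right of $|B|-1$
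letters $\ha$, which accounts for the shift in $\la$.
\end{proof}

Iterating \eqref{abb}, we can normally order a product of two blocks.

\begin{proposition}\label{fp}
The following expansion holds:
\begin{multline*}
\ha(Z)\ga(W)=\sum_{\substack{X\subseteq W,\ Y\subseteq Z\\|W\sm X|=|Z\sm Y|}}
h(Y,X)\,h(W\sm X,X)\,h(Y,Z\sm Y)\\
\times K_{\la+2-|Y|}(W\sm X;Z\sm Y)\,\ga(X)\ga(Z\sm Y)\ha(W\sm X)\ha(Y).
\end{multline*}
\end{proposition}

\begin{proof}
Since \eqref{basic} preserves the number of letters $\ga$, only the basis
vectors displayed can occur. To find the coefficient for given $X$ and $Y$,
let $W\sm X=\{w_1,\dots,w_n\}$ and write the left-hand side as
$$\ha(Z)\,\ga(w_n)\dotsm\ga(w_1)\,\ga(X).$$
Move the letters $\ga$ through the block of $\ha$'s, one at a time, using
\eqref{abb}. Each step releases on the left a letter $\ga$, whose argument
does not change afterwards. The arguments released must make up
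$X\cup(Z\sm Y)$.

The first $n$ steps do not involve $X$, so they must release the elements of
$Z\sm Y$, in some order $z_n,\dots,z_1$. When $\ga(w_j)$ is about to be moved,
the block has arguments $Y\cup\{z_1,\dots,z_j,w_{j+1},\dots,w_n\}$ and stands
to the right of $n-j$ letters $\ga$. As the block has $|Y|+n$ letters, this
step contributes
$$k_{\la+2-|Y|-j}(w_j,z_j)\,h(Y,z_j)
\prod_{i<j}h(z_i,z_j)\prod_{i>j}h(w_i,z_j).$$
By \eqref{K}, multiplying over $j$ and summing over the orderings gives
$$h(Y,Z\sm Y)\,K_{\la+2-|Y|}(W\sm X;Z\sm Y).$$
The block is now $\ha(W\sm X)\ha(Y)$, and none of its arguments may be
released. The remaining steps therefore use the first term of \eqref{abb},
and contribute $h(W\sm X,X)h(Y,X)$.
\end{proof}

Next, we read \eqref{aba} backwards in order to separate the two sets of
variables.

\begin{proposition}\label{bp}
The following expansion holds:
\begin{multline*}
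h(W,Z)\,\ga(Z)\ha(W)
=\sum_{\substack{T\subseteq W,\ V\subseteq Z\\|W\sm T|=|V|}}
h(T,W\sm T)\,h(V,Z\sm V)\\
\times K_{|T|-\la}(W\sm T;V)\,\he_T(W)\he_V(Z).
\end{multline*}
\end{proposition}

\begin{proof}
Let $x\in W$ and $I\subseteq Z$. Take $B=Z\sm I$ in \eqref{aba}, solve for the
first term on the right and multiply from the right by $h(x,I)\ha(I)$. By
\eqref{odd}, the result is
\begin{multline}\label{step}
h(x,Z)\,\he_I(Z)\ha(x)=h(x,I)\,\ha(x)\he_I(Z)\\
+\sum_{y\in Z\sm I}k_{-\la-1}(x,y)\,h(x,I)\,h\big(y,Z\sm(I\cup y)\big)\,
\ga(x)\he_{I\cup y}(Z).
\end{multline}

By Lemma \ref{bl}, we may compute the coefficient of each $\he_T(W)\he_V(Z)$
separately. Let $W\sm T=\{w_1,\dots,w_n\}$ and write the element to be
expanded as
$$h(W,Z)\,\he_\emptyset(Z)\,\ha(T)\,\ha(w_1)\dotsm\ha(w_n).$$
Apply \eqref{step} to the letters $\ha$ in turn, which uses up the factor
$h(W,Z)$. We obtain a combination of products $u\,\he_I(Z)$, where $u$ is a
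word on $W$ in the letters $\ha$ and $\ga$. It contains $|I|$ letters $\ga$,
and its arguments are in the order displayed. We need the terms where $I=V$
and where $\he_T(W)$ occurs in the normal ordering of $u$.

Suppose that one of the first $|T|$ letters of $u$ is a $\ga$. Normally
ordering these $|T|$ letters, we write $u$ as a combination of words that
begin with some $\ga(t)$, $t\in T$. Further normal ordering leaves that
letter untouched, so $\he_T(W)$ does not occur. Since $u$ must also contain
$n$ letters $\ga$, we are left with $|V|=n$ and
$$u=\ha(T)\ga(w_1)\dotsm\ga(w_n).$$
By Proposition \ref{fp}, this word contains $\he_T(W)$ with coefficient
$h(T,W\sm T)$.

To produce this word, the first $|T|$ steps must use the first term of
\eqref{step}, with $I=\emptyset$, and they contribute $1$. The other steps
adjoin the elements of $V$ to $I$, in some order $z_1,\dots,z_n$. The step
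involving $w_j$ occurs to the right of $|T|$ letters $\ha$ and $j-1$ letters
$\ga$, so it contributes
$$k_{|T|-\la-j}(w_j,z_j)\,h(z_j,Z\sm V)
\prod_{i<j}h(w_j,z_i)\prod_{i>j}h(z_j,z_i).$$
By \eqref{K}, multiplying over $j$ and summing over the orderings gives
$h(V,Z\sm V)K_{|T|-\la}(W\sm T;V)$, as required.
\end{proof}

\section{Generalized $6j$-symbols}\label{ss}

\subsection{Definition and explicit formula}

Let $W=\{w_1,\dots,w_M\}$ and $Z=\{z_1,\dots,z_N\}$. In this section,
$S,T,X\subseteq W$ and $U,V,Y\subseteq Z$, with complements taken in $W$ and
$Z$, respectively. (In \cite{R}, these letters denote the corresponding sets
of indices.) By \eqref{cor} and Lemma \ref{bl}, there are unique
matrix elements $M_{ST}(W)\in\A$ such that
$$\De(e_S(W))=\sum_{T\subseteq W}M_{ST}(W)\ot e_T(W).$$
The generalized $6j$-symbols are defined by
$$\lx M_{ST}(W),M_{UV}(Z)\rx=\RR_{SU}^{TV}(\la;w;z)\,\tau_{M+N-2|S|-2|U|},$$
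and for non-generic parameters by analytic continuation. In view of
\eqref{gr}, they are zero if $|S|+|U|\neq|T|+|V|$. In all other cases they are
given by the following result, which is \cite[Thm.~6.2]{R} with the products
of theta functions abbreviated by $h$.

\begin{theorem}[Rosengren]\label{mt}
If $L=|S|+|U|=|T|+|V|$, then
\begin{align*}
\RR_{SU}^{TV}(\la;w;z)
&=\frac{(q^{\la+2+M+N-2L})_{|S|}}
{(q^{\la+2+M-2|T|})_{|T|}\,(q^{\la+2+M+N-2L})_{|V|}}\\
&\quad\times\sum_{\substack{X\subseteq S^c\cap T^c,\ Y\subseteq U\cap V\\
|Y|-|X|=L-M}}\tha(q)^{|U|+|V|-2|Y|}\,
\frac{(q^{\la+2+N-|U|-|Y|})_{|Y|}}{(q^{-\la+2|T|-M})_{|V|-|Y|}}\,H_{XY}\\
&\quad\times h(S^c\sm X,U\sm Y)\,\Phi(S^c\sm X;U\sm Y;q^{\la+2+N-|U|-|Y|})\\
&\quad\times h(T^c\sm X,V\sm Y)\,\Phi(T^c\sm X;V\sm Y;q^{-\la+|T|-|X|}),
\end{align*}
where
$$H_{XY}=h(Y,X)\,h(S^c\sm X,X)\,h(Y,U\sm Y)\,
\frac{h(T,T^c\sm X)\,h(V\sm Y,V^c)}{h(X^c,Y^c)}.$$
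\end{theorem}

\subsection{Proof of Theorem \ref{mt}}

With $u=e_S(W)$ and $v=e_U(Z)$, Lemma \ref{il} says that
\begin{equation}\label{re}
e_U(Z)e_S(W)=\sum_{T,V}\RR_{SU}^{TV}(\la;w;z)\,e_T(W)e_V(Z).
\end{equation}
By Lemma \ref{bl}, this identity determines the symbols.

Apply Proposition \ref{fp} to the two middle factors of
$\he_U(Z)\he_S(W)=\ga(U^c)\ha(U)\ga(S^c)\ha(S)$. The factor $\ga(U^c)$ shifts
$\la$ by $N-|U|$, so
\begin{multline*}
\he_U(Z)\he_S(W)=\sum_{\substack{X\subseteq S^c,\ Y\subseteq U\\|Y|-|X|=L-M}}
h(Y,X)\,h(S^c\sm X,X)\,h(Y,U\sm Y)\\
\times K_{\la+2+N-|U|-|Y|}(S^c\sm X;U\sm Y)\,\ga(X)\ga(Y^c)\ha(X^c)\ha(Y).
\end{multline*}
Then apply Proposition \ref{bp} to the new middle factors, writing the
summation variables as $T\subseteq X^c$ and $V\sm Y\subseteq Y^c$, where
$V\supseteq Y$. The factor $\ga(X)$ shifts $\la$ by $|X|$, so
\begin{multline*}
\ga(X)\ga(Y^c)\ha(X^c)\ha(Y)
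=\sum_{\substack{T\subseteq X^c,\ V\supseteq Y\\|T|+|V|=L}}
\frac{h(T,T^c\sm X)\,h(V\sm Y,V^c)}{h(X^c,Y^c)}\\
\times K_{-\la+|T|-|X|}(T^c\sm X;V\sm Y)\,\he_T(W)\he_V(Z).
\end{multline*}
We insert the second identity in the first, return from $\he$ to $e$ by
\eqref{norm}, and compare with \eqref{re}. This yields
\begin{multline}\label{fin}
\RR_{SU}^{TV}(\la;w;z)
=\frac{(q^{\la+2+N-2|U|})_{|U|}\,(q^{\la+2+M+N-2L})_{|S|}}
{(q^{\la+2+M-2|T|})_{|T|}\,(q^{\la+2+M+N-2L})_{|V|}}
\sum_{X,Y}H_{XY}\\
\times K_{\la+2+N-|U|-|Y|}(S^c\sm X;U\sm Y)\,
K_{-\la+|T|-|X|}(T^c\sm X;V\sm Y),
\end{multline}
with the same range of summation as in the theorem.

It remains to substitute \eqref{KP}, with $n=|U|-|Y|$ for the first factor $K$
and $n=|V|-|Y|=M-|T|-|X|$ for the second. This produces the power of $\tha(q)$
and the last two lines of the stated formula, together with the denominator
$$(q^{\la+2+N-2|U|})_{|U|-|Y|}\,(q^{-\la+2|T|-M})_{|V|-|Y|}.$$
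Since
$$\frac{(q^{\la+2+N-2|U|})_{|U|}}{(q^{\la+2+N-2|U|})_{|U|-|Y|}}
=(q^{\la+2+N-|U|-|Y|})_{|Y|},$$
the theorem follows. \qed

\subsection{Two further identities}

The applications to $A_n$ series in \cite[\S 7]{R} also use a unitarity
relation and a symmetry of $\Phi$. Although we did not need them, both are
visible from our approach. Applying \eqref{re} twice gives
$$\sum_{X,Y}\RR_{SU}^{XY}(\la;w;z)\,\RR_{YX}^{VT}(\la;z;w)
=\delta_{ST}\delta_{UV}.$$
For the symmetry, let $M=N=n$. By Proposition \ref{fp}, the coefficient of
$\ga(Z)\ha(W)$ in $\ha(z_1)\dotsm\ha(z_n)\ga(W)$ is $K_{\la+2}(w;z)$. If we
instead move the letters $\ha$ to the right using \eqref{aba}, we obtain the
sum over all orderings $w_1,\dots,w_n$ of $W$ of
$$\prod_{j=1}^n\Big(k_{\la+2-j}(w_j,z_j)
\prod_{i<j}h(w_j,w_i)\prod_{i>j}h(w_j,z_i)\Big).$$
This sum is $K_{\la+2}(z^{-1};w^{-1})$, with inverses taken coordinatewise.
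Hence, $\Phi(w;z;a)=\Phi(z^{-1};w^{-1};a)$. The alternative, less symmetric
expressions for the symbols in \cite[Thm.~6.13]{R} are not treated here.

\end{document}
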